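\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*\defn{\textbf}
\newcommand*\bA{\mathbb{A}}
\newcommand*\bE{\mathbb{E}}
\newcommand*\bM{\mathbb{M}}
\newcommand*\cS{\mathcal{S}}
\newcommand*\Loo{L_{\omega_1\omega}}
\DeclareMathOperator\Mod{Mod}
\DeclareMathOperator\Aut{Aut}

\begin{document}

\title{A short proof of the Chen--Kechris smoothness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ be an $\Loo$-sentence. Chen and Kechris proved that all
$\sigma$-structurable countable Borel equivalence relations are smooth
exactly when a single formula defines a finite nonempty set in every
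countable model of $\sigma$, and that smoothness need only be tested on the
free actions of one countably infinite group. We give a short,
self-contained proof, in which the formula is read off from a Borel
transversal. The finite subsets of a model that can force a generic labeling
into the transversal meet pairwise, and the formula defines the union of the
smallest sets meeting all of them.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent\textbf{(A)} Let $E$ be a countable Borel equivalence relation on a
standard Borel space $X$, let $L$ be a countable relational language, and
let $\sigma$ be an $\Loo$-sentence. A \defn{$\sigma$-structure} on $E$ is an
$L$-structure $\bE$ with universe $X$ whose relations are Borel and hold
only of tuples from a single $E$-class, and whose restriction $\bE|C$ to
each class $C$ is a model of $\sigma$. When there is one, $E$ is called
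\defn{$\sigma$-structurable}. The relation $E$ is \defn{smooth} if it has a
Borel \defn{transversal}, a Borel set with exactly one point in each class.

Marks \cite[end of Section~4.3]{M} asked which Scott sentences structure
only smooth relations. Chen and Kechris \cite[1.10, 8.1]{CK} settled the
question for all sentences, as follows.

\begin{theorem}[Chen--Kechris]
\label{thm:main}
For every $\Loo$-sentence $\sigma$, these four conditions are equivalent:
\begin{enumerate}
\item[(i)] For some $\Loo$-formula $\phi(u)$, the set $\phi^\bA$ is finite
and nonempty whenever $\bA$ is a countable model of $\sigma$.
\item[(ii)] All $\sigma$-structurable countable Borel equivalence relations
are smooth.
\item[(iii)] For every countably infinite group $\Gamma$, all
$\sigma$-structurable orbit equivalence relations of free Borel
$\Gamma$-actions are smooth.
\item[(iv)] The statement in (iii) holds for at least one countably infinite
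group $\Gamma$.
\end{enumerate}
\end{theorem}

Condition (ii) is also phrased in \cite{CK} as the smoothness of the
universal $\sigma$-structurable relation $E_{\infty\sigma}$. This is the
same condition, since every $\sigma$-structurable relation is isomorphic to
a restriction of $E_{\infty\sigma}$ to an invariant Borel set.

The purpose of this note is to give a simpler proof of
Theorem~\ref{thm:main}. Its substance is the implication
(iv)$\implies$(i). The only earlier proof known to us is the original one
\cite[Section~8.1]{CK}, which has five stages.
\begin{enumerate}
\item The action of $\Gamma$ on the models of $\sigma$ with universe
$\Gamma$ is shown to be smooth. This uses the existence of nonatomic ergodic
invariant $\sigma$-finite measures for nonsmooth relations, and results of
Schmidt--Walters \cite{SW} on products with mixing actions \cite[8.3]{CK}.
\item The language is enlarged by Morleyization, to make this space of
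models Polish.
\item Models with the weak duplication property are ruled out by
constructing a recurrent point, with a separate argument for models
definable from equality \cite[8.5, 8.6]{CK}.
\item The failure of that property is turned into a definable intersecting
family of sets of one fixed size \cite[8.7]{CK}.
\item An iterated derivative of Clemens--Conley--Miller \cite{CCM} reduces
this family to a finite one, and the iteration is coded by a formula
\cite[8.8, 8.9]{CK}.
\end{enumerate}

We obtain an intersecting family directly from a transversal. Fix a model
$\bA$, enumerate it by $\Gamma$, and color $\Gamma$ with two colors. If this
is done generically, the result is a point of a free $\sigma$-structurable
action, which by (iv) has a Borel transversal $T$. Some finite piece of the
enumeration and coloring forces the point into $T$. Two such pieces must
mention a common element of $\bA$, for otherwise they could be placed side
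by side in $\Gamma$, and an orbit would meet $T$ twice. This observation
(Lemma~\ref{lm:intersect}) is the main point. Two short classical arguments,
both given in full, finish the proof: an intersecting family of finite sets
has finitely many smallest hitting sets (Lemma~\ref{lm:hitting}), and
forcing is definable (Lemma~\ref{lm:vaught}).

Thus the proof uses no measures, no dichotomy or recurrence criterion for
smoothness, no change of language, and no duplication property. The only
outside facts needed for (iv)$\implies$(i) are the Baire category theorem
and the Baire property of Borel sets.

Several ingredients are borrowed. From \cite{CK} we take the free action in
Section~\ref{sec:action}, the device of placing disjoint tuples on disjoint
translates in $\Gamma$, and the plan of passing through an intersecting
family. The idea of extracting a canonical finite set from such a family
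comes from \cite{CCM}. Lemma~\ref{lm:intersect} adapts the familiar category
proof that the shift has no Borel transversal. Lemma~\ref{lm:hitting} is the
branching argument of Erd\H{o}s--Lov\'asz \cite{EL}, whose form for smallest
hitting sets is usually credited to Gy\'arf\'as \cite{Gy}.
Lemma~\ref{lm:vaught} is the induction in Vaught's proof of the
Lopez-Escobar theorem (\cite{V}; see \cite[16.9]{K}), and generic
enumerations have long been used to extract formulas in this way; see, e.g.,
\cite{AKMS, HMM}. What is new here is the application of forcing to the
transversal itself, one model at a time.

Among related later work, Wolman \cite[Section~3.5]{W} applies Baire
category and the weak duplication property to equivariant expansions of
structures on a group. Banerjee--Chen \cite{BC} characterize all inclusions
between classes of structurable relations by definability in an expanded
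language, which has symbols for a separating family and for Lusin--Novikov
functions. Condition (i), by contrast, asks for a formula in $L$ itself.

\medskip
\noindent\textbf{(B)} Section~\ref{sec:prelims} fixes notation and states
the background facts. Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main}, followed by two remarks.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Spaces of structures}

As in \cite{CK}, structures are nonempty, and countable structures may be
finite. For a countable set $\Gamma$, the $L$-structures with universe
$\Gamma$ form the compact metrizable space
$\Mod_\Gamma(L)=\prod_{R\in L}2^{\Gamma^{n_R}}$, where $n_R$ is the arity of
$R$. The models of $\sigma$ form a Borel subset $\Mod_\Gamma(\sigma)$. If
$\bA$ has universe $A$ and $f:\Gamma\to A$ is a bijection, the
\defn{pullback} $f^{-1}(\bA)\in\Mod_\Gamma(L)$ is the structure for which
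$f$ is an isomorphism onto $\bA$.

Now let $\Gamma$ be a countable group. It acts by the \defn{shift} on
functions $y$ with domain $\Gamma$, and on structures
$\bM\in\Mod_\Gamma(L)$:
\[
(\gamma\cdot y)(\delta):=y(\delta\gamma),\qquad
R^{\gamma\cdot\bM}(\delta_1,\dotsc,\delta_n)\iff
R^{\bM}(\delta_1\gamma,\dotsc,\delta_n\gamma).
\]
Actions on products are diagonal.

\subsection{Descriptive set theory}
\label{sec:dst}

We use the following facts about a Polish space \cite[Section~8]{K}.
\begin{enumerate}
\item[(a)] (Baire category theorem) No nonempty open set is meager.
\item[(b)] (Baire property) If $B$ is Borel and $U$ is open, then $B\cap U$
is nonmeager iff $B$ is comeager in some nonempty open subset of $U$.
\end{enumerate}
For the easy implication (i)$\implies$(ii) we also need a consequence of the
Lusin--Novikov theorem \cite[18.10]{K}: if $X,Y$ are standard Borel and
$P\subseteq X\times Y$ is Borel with all sections $P_x$ countable, then the
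projection of $P$ to $X$ is Borel.

\section{Structurability and smoothness}
\label{sec:proof}

We first dispose of the easy implications in Theorem~\ref{thm:main}, as in
\cite{CK}. Assume (i), and let $\bE$ be a $\sigma$-structure on $(X,E)$. The
set $D:=\{x\in X\mid \bE|[x]_E\models\phi(x)\}$ is Borel, by induction on
formulas, using Lusin--Novikov at the quantifiers. It meets each class in a
finite nonempty set. Fix a Borel linear order on $X$. The points which are
least in $D$ within their class form a transversal, which is Borel by
Lusin--Novikov again. This gives (ii), and (ii)$\implies$(iii)$\implies$(iv)
is trivial.

From now on $\Gamma$ is a group witnessing (iv). Our goal is (i).

\subsection{A structurable free action}
\label{sec:action}

Let $Y:=\{y\in2^\Gamma\mid\forall\gamma\ne1\,(\gamma\cdot y\ne y)\}$. For
$\gamma\neq1$, the open set $\{y\mid\gamma\cdot y\ne y\}$ is dense: given
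finitely many values of $y$, there is a $\delta$ such that $y(\delta)$ and
$y(\delta\gamma)$ are both still undecided, and we can make them differ. So
$Y$ is an invariant dense $G_\delta$ set, and $\Gamma$ acts freely on the
invariant Borel set
\[
X:=\Mod_\Gamma(\sigma)\times Y\ \subseteq\ Z:=\Mod_\Gamma(L)\times2^\Gamma.
\]
The orbit equivalence relation on $X$ is $\sigma$-structurable. Indeed, for
$x=(\bM,y)\in X$ put
\[
R^\bE(\delta_1\cdot x,\dotsc,\delta_n\cdot x)\iff
R^\bM(\delta_1,\dotsc,\delta_n).
\]
By freeness, the only way to rewrite the tuple on the left is to replace $x$
by some $\gamma\cdot x$ and each $\delta_i$ by $\delta_i\gamma^{-1}$, and
this does not affect the right side. So $R^\bE$ is well defined. It is
Borel, as one sees by taking $\delta_1=1$ and a countable union over
$\delta_2,\dotsc,\delta_n$. Finally, $\delta\mapsto\delta\cdot x$ is an
isomorphism from $\bM$ onto $\bE|(\Gamma\cdot x)$.

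By (iv), this action has a Borel transversal $T\subseteq X$, which we fix.
Since the action is free, the translates $\gamma\cdot T$, for
$\gamma\in\Gamma$, partition $X$.

\subsection{The intersecting family of a transversal}

Let $\bA$ be a countably infinite model of $\sigma$, with universe $A$. Its
space of \defn{labelings} is
\[
\Omega:=\{(f,y)\mid f:\Gamma\to A\text{ is a bijection},\ y\in2^\Gamma\}.
\]
This is a $G_\delta$ subset of $A^\Gamma\times2^\Gamma$ (with $A$ discrete),
hence Polish, and the shift acts on it by homeomorphisms. The map
\[
\pi:\Omega\to Z,\qquad\pi(f,y):=(f^{-1}(\bA),y),
\]
is continuous and equivariant. Since $\bA\models\sigma$, we have
$\pi^{-1}(X)=\{(f,y)\in\Omega\mid y\in Y\}$, a dense $G_\delta$ subset of
$\Omega$.

A \defn{condition} is a pair $p=(a,s)$, where $a:F\to A$ is an injection and
$s:F\to2$ is a function, for some finite \defn{domain} $F\subseteq\Gamma$.
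Its \defn{support} is the finite set $a(F)\subseteq A$. The sets
\[
N_p:=\{(f,y)\in\Omega\mid f\supseteq a,\ y\supseteq s\}
\]
are nonempty and form a basis for $\Omega$. We say that $p$ \defn{forces} a
Borel set $B\subseteq Z$ if $\pi^{-1}(B)$ is comeager in $N_p$. Put
\[
\cS_\bA:=\{\text{supports of conditions that force }T\}.
\]

By an \defn{intersecting family} we mean a nonempty family of finite sets,
any two of which (distinct or not) have a common element. The sizes of the
sets need not be bounded.

\begin{lemma}
\label{lm:intersect}
$\cS_\bA$ is an intersecting family.
\end{lemma}
\begin{proof}
Let $T':=\pi^{-1}(T)$. The countably many translates of $T'$ partition the
comeager set $\pi^{-1}(X)$, so $T'$ is nonmeager. By the Baire property,
some condition forces $T$. Thus $\cS_\bA\ne\emptyset$.

Suppose that $p=(a,s)$ and $q=(b,t)$, with domains $F$ and $G$, both force
$T$ and have disjoint supports. Since $\Gamma$ is infinite, there is
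$\gamma\notin\{1\}\cup G^{-1}F$. Then $F\cap G\gamma=\emptyset$, and
\[
\gamma^{-1}\cdot N_q=\{(f,y)\in\Omega\mid
f(\delta\gamma)=b(\delta)\text{ and }y(\delta\gamma)=t(\delta)
\text{ for all }\delta\in G\}.
\]
The requirements defining $N_p$ and $\gamma^{-1}\cdot N_q$ concern disjoint
subsets of $\Gamma$ and give $f$ disjoint sets of values, so together they
form a condition. Hence the open set $N_p\cap\gamma^{-1}\cdot N_q$ is
nonempty. The disjoint sets $T'$ and $\gamma^{-1}\cdot T'$ are both comeager
in it, contrary to the Baire category theorem.
\end{proof}

\subsection{Smallest hitting sets}

A \defn{hitting set} for a family $\cS$ of subsets of $A$ is a subset of $A$
that meets every member of $\cS$. Let $K(\cS)$ be the union of all hitting
sets of the smallest possible size.

\begin{lemma}
\label{lm:hitting}
If $\cS$ is an intersecting family, then $K(\cS)$ is finite and nonempty.
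\end{lemma}
\begin{proof}
Every member of $\cS$ is a hitting set and $\emptyset$ is not, so the
smallest size $k$ is finite and positive. We show by downward induction on
$|H|\le k$ that each $H\subseteq A$ lies in only finitely many hitting sets
of size $k$. The case $H=\emptyset$ then gives the lemma.

For $|H|=k$ this is clear. If $|H|<k$, then $H$ misses some $S\in\cS$. Every
hitting set containing $H$ therefore contains one of the finitely many
larger sets $H\cup\{c\}$ with $c\in S$, and the induction hypothesis applies
to each of these.
\end{proof}

\subsection{Definability}

Each countably infinite model $\bA$ of $\sigma$ now has a finite nonempty
subset $K(\cS_\bA)$. It remains to define this set by a formula that does
not depend on $\bA$. Take a variable $v_\delta$ for each $\delta\in\Gamma$.
For finite $F\subseteq\Gamma$, write $\bar v_F:=(v_\delta)_{\delta\in F}$,
and regard a map $a:F\to A$ as an assignment to these variables.

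\begin{lemma}[after Vaught]
\label{lm:vaught}
For each Borel $B\subseteq Z$, finite $F\subseteq\Gamma$, and $s:F\to2$,
there is an $\Loo$-formula $\psi_{B,s}(\bar v_F)$ such that, for every
countably infinite $\bA\models\sigma$ and every $a:F\to A$,
\[
\bA\models\psi_{B,s}(a)\iff a\text{ is injective and }(a,s)\text{ forces }B.
\]
\end{lemma}
\begin{proof}
We argue by induction on $B$, for all $F$ and $s$ at once. Let $d_F$ say
that the variables $\bar v_F$ take distinct values.

The Borel sets of $Z$ are generated by the clopen sets
$\{(\bM,y)\mid y(\delta)=1\}$ and
$\{(\bM,y)\mid R^\bM(\delta_1,\dotsc,\delta_n)\}$, and $p$ forces a clopen
set $B$ iff $N_p\subseteq\pi^{-1}(B)$. For a set of the first kind, take
$d_F$ if $\delta\in F$ and $s(\delta)=1$, and a false formula otherwise. For
a set of the second kind, put $G:=F\cup\{\delta_1,\dotsc,\delta_n\}$. Every
injection $G\to A$ extends to a bijection $\Gamma\to A$, so we may take
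\[
\psi_{B,s}:=d_F\wedge\forall\bar v_{G\setminus F}\,
\bigl(d_G\to R(v_{\delta_1},\dotsc,v_{\delta_n})\bigr).
\]

A condition forces a countable intersection iff it forces each term. By the
Baire property, it forces $Z\setminus B$ iff no condition extending it
forces $B$. So we may take
\[
\psi_{\bigcap_iB_i,\,s}:=\bigwedge_i\psi_{B_i,s},\qquad\qquad
\psi_{Z\setminus B,\,s}:=d_F\wedge\bigwedge_{G,\,t}
\neg\exists\bar v_{G\setminus F}\,\psi_{B,t},
\]
where $G$ ranges over the finite subsets of $\Gamma$ containing $F$, and
$t:G\to2$ over the extensions of $s$.
\end{proof}

\begin{proof}[Proof of (iv)$\implies$(i) in Theorem~\ref{thm:main}]
For $n\ge0$, put
\[
\chi_n(u_1,\dotsc,u_n):=\bigwedge_{F,\,s}\forall\bar v_F\,
\Bigl(\psi_{T,s}(\bar v_F)\to
\bigvee_{1\le i\le n}\ \bigvee_{\delta\in F}u_i=v_\delta\Bigr),
\]
where $F$ ranges over the finite subsets of $\Gamma$ and $s$ over $2^F$. By
Lemma~\ref{lm:vaught}, in a countably infinite model $\bA$ of $\sigma$ this
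says that $\{u_1,\dotsc,u_n\}$ is a hitting set for $\cS_\bA$. Hence
\[
\theta(u):=\bigvee_{n\ge0}\Bigl(
\neg\exists u_1\dotsm\exists u_n\,\chi_n(u_1,\dotsc,u_n)\ \wedge\
\exists u_1\dotsm\exists u_n\,\chi_{n+1}(u_1,\dotsc,u_n,u)\Bigr)
\]
defines $K(\cS_\bA)$, which is finite and nonempty by
Lemmas~\ref{lm:intersect} and~\ref{lm:hitting}. Let $\tau$ be an
$\Loo$-sentence saying that the universe is finite, and put
$\phi(u):=\theta(u)\vee\tau$. Then $\phi$ defines $K(\cS_\bA)$ in each
countably infinite model $\bA$ of $\sigma$, and the whole universe in each
finite model. This proves (i).
\end{proof}

\begin{remark}
In the setting of Marks's question, $\sigma$ is the Scott sentence of a
countably infinite structure $\bA$. Since the orbits of $\Aut(\bA)$ on $A$
are $\Loo$-definable, (i) then says that one of them is finite. This follows
from (iv) without Lemma~\ref{lm:vaught}. For $g\in\Aut(\bA)$, the
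homeomorphism $(f,y)\mapsto(g\circ f,y)$ of $\Omega$ leaves $\pi$ unchanged,
so $g$ preserves $\cS_\bA$, and hence the finite nonempty set $K(\cS_\bA)$.
\end{remark}

\begin{remark}
The route taken in \cite{CK} also yields facts that are not part of
Theorem~\ref{thm:main} and are not reproved here. For instance, if the
models of $\sigma$ form a $G_\delta$ set and (iv) holds, then none of them
has the weak duplication property \cite[8.6]{CK}.
\end{remark}

\end{document}
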